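\documentclass[12pt]{amsart}

\usepackage{amsmath,amsthm,amssymb}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{problem}{Problem}
\newtheorem{definition}{Definition}
\newtheorem{remark}{Remark}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\cI}{\mathcal{I}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\ch}{\operatorname{ch}}
\newcommand{\supp}{\operatorname{supp}}

\begin{document}

\title[Separated bumps for matrix weights]
{Separated bump conditions for matrix weights and the two-weight boundedness of singular integrals}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We determine which separated log bump conditions on a pair of matrix weights imply the two-weight $L^p$ inequality for Calder\'on--Zygmund operators. For scalar weights the bumps $t^p\log(e+t)^{p-1+\delta_1}$ and $t^{p'}\log(e+t)^{p'-1+\delta_2}$ suffice for all $\delta_1,\delta_2>0$. For matrix weights they suffice if and only if $\delta_1\delta_2>1$. The matrix form of the separated bump conjecture is therefore false for every $p$, already for the Hilbert transform and $2\times2$ weights. On the curve $\delta_1\delta_2=1$ we find the exact power of $\log\log$ that restores the inequality; it jumps at $\delta_1=1$. For arbitrary Young functions we give necessary and sufficient conditions for the weak-type inequality, and for the $L^2$ inequality with the same bump on both sides.
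\end{abstract}

\maketitle

\section{Introduction}

This paper concerns two problems about singular integrals and pairs of matrix weights. Their statement requires some notation from the theory of Orlicz spaces, for which we refer to \cite[Chapter~5]{CMP}. A Young function is a convex, strictly increasing function $A$ on $[0,\infty)$ with $A(0)=0$ and $A(t)/t\to\infty$. Its complementary function $\bar A$ satisfies $t\le A^{-1}(t)\bar A^{-1}(t)\le 2t$. For a cube $Q\subset\R^n$ put
\[
\|f\|_{A,Q}=\inf\Big\{\lambda>0:\frac1{|Q|}\int_QA(|f|/\lambda)\,dx\le1\Big\}.
\]
When $A(t)=t^p$ we write $p$ in place of $A$. We write $A\in B_p$ if $\int_1^\infty A(t)t^{-p-1}\,dt<\infty$. Throughout, $1<p<\infty$.

A matrix weight is a locally integrable function $U$ on $\R^n$ whose values are positive definite real $d\times d$ matrices, and $\|h\|_{L^p(U)}=\|U^{1/p}h\|_{L^p}$. Let $T$ be a Calder\'on--Zygmund operator with real kernel, acting on each coordinate. We are interested in the inequality
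\begin{equation}\label{strong}
\|Th\|_{L^p(U)}\le C\|h\|_{L^p(V)}
\end{equation}
and in its weak-type form
\begin{equation}\label{weak}
\|U^{1/p}Th\|_{L^{p,\infty}}\le C\|h\|_{L^p(V)},
\end{equation}
for bounded $h:\R^n\to\R^d$ of compact support. In \eqref{weak} the weight is a multiplier, as is customary for matrix weights \cite{CIMPR}. For Young functions $A$ and $B$ define
\[
k(x,y)=\|U(x)^{1/p}V(y)^{-1/p}\|,\qquad
[U,V]_{A,B}=\sup_Q\big\|\,\|k(x,\cdot)\|_{B,Q}\big\|_{A,Q},
\]
where the outer Orlicz norm is taken in $x$. If $d=1$, this is the usual bump constant $\sup_Q\|u^{1/p}\|_{A,Q}\|v^{-1/p}\|_{B,Q}$.

Suppose that $\bar A\in B_{p'}$ and $\bar B\in B_p$. For scalar weights the joint condition $[U,V]_{A,B}<\infty$ implies \eqref{strong}. This is due to Nazarov, Reznikov, Treil and Volberg \cite{NRTV} for $p=2$ and to Lerner \cite{Le} for all $p$. Cruz-Uribe, Reznikov and Volberg \cite{CRV} conjectured that it is enough to bump one weight at a time:
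\begin{gather}
[U,V]_{A,p'}<\infty,\label{sepA}\\
[U,V]_{p,B}<\infty.\label{sepB}
\end{gather}
They proved this for scalar weights and the log bumps
\begin{equation}\label{log}
A(t)=t^p\log(e+t)^{p-1+\delta_1},\qquad B(t)=t^{p'}\log(e+t)^{p'-1+\delta_2},
\end{equation}
with any $\delta_1,\delta_2>0$. Further scalar results are in \cite{La,Le2,TV16}. Very recently Zhou \cite{Zh} has given a proof of the scalar conjecture for $p=2$.

For matrix weights less is known. The one-weight inequality was characterized in \cite{NT,TV97,Vo}. Nazarov, Petermichl, Treil and Volberg \cite{NPTV} introduced convex body domination. Cruz-Uribe, Isralowitz and Moen \cite{CIM} used it to extend the joint bump theorem to matrix weights, and this is the strongest bump theorem for \eqref{strong} that we know of. On the other hand, Domelevo, Petermichl, Treil and Volberg \cite{DPTV} showed that the scalar $A_2$ theorem does not extend; see also \cite{DKPTV}. To our knowledge the following questions have remained open, even for log bumps.

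\begin{problem}\label{p1}
Do \eqref{sepA} and \eqref{sepB} imply \eqref{strong} for matrix weights whenever $\bar A\in B_{p'}$ and $\bar B\in B_p$? If not, which bumps are needed?
\end{problem}

\begin{problem}\label{p2}
For which Young functions $A$ does \eqref{sepA} alone imply \eqref{weak} for matrix weights?
\end{problem}

Let $R_1$ be the first Riesz transform, which for $n=1$ is the Hilbert transform. We call a pair $(A,B)$ \emph{sufficient} if \eqref{strong} holds for all $n,d,T,U,V$, with $C=C'([U,V]_{A,p'}+[U,V]_{p,B})$ and $C'$ independent of the weights. We say that $(A,B)$ \emph{fails} if for every $n\ge1$ and $d\ge2$ there are weights that satisfy \eqref{sepA} and \eqref{sepB} and for which \eqref{strong} is false for $T=R_1$.

Our first result answers the first question of Problem~\ref{p1} in the negative, and answers the second for log bumps.

\begin{theorem}\label{thm:log}
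Let $1<p<\infty$ and $\delta_1,\delta_2>0$, and let $A,B$ be given by \eqref{log}. The pair $(A,B)$ is sufficient if $\delta_1\delta_2>1$, and it fails if $\delta_1\delta_2\le1$.
\end{theorem}

Problem~\ref{p2} has a complete answer.

\begin{theorem}\label{thm:weak}
Let $1<p<\infty$ and let $A$ be any Young function. If
\begin{equation}\label{intA}
\int_1^\infty\frac{A^{-1}(t)}{t^{1/p}}\,\frac{dt}t<\infty,
\end{equation}
then \eqref{sepA} implies \eqref{weak} for every Calder\'on--Zygmund operator. If the integral diverges, then for every $n\ge1$ and $d\ge2$ there are weights that satisfy \eqref{sepA} and for which \eqref{weak} is false for $T=R_1$.
\end{theorem}

For the log bump in \eqref{log}, condition \eqref{intA} means that $\delta_1>1$.

\begin{remark}
Part of Theorem~\ref{thm:log} can be anticipated from \cite{DPTV}. Let $p=2$, $\delta_1=\delta_2=\delta$ and $U=V=W$. The sharp reverse H\"older inequality bounds the separated constants by $C[W]_{A_2}^{1+\delta/2}$, whereas the Hilbert transform can have norm $c[W]_{A_2}^{3/2}$. This rules out sufficiency for $\delta<1$. Our examples do not use \cite{DPTV}, and they cover all $p$, unequal bumps and the critical curve.
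\end{remark}

To see what happens on the critical curve we add a factor of $\log\log$. For $\mu\ge0$ let
\begin{equation}\label{loglog}
\begin{aligned}
A(t)&=t^p\log(e+t)^{p-1+\delta_1}\big(\log\log(e^e+t)\big)^{p\mu},\\
B(t)&=t^{p'}\log(e+t)^{p'-1+\delta_2}\big(\log\log(e^e+t)\big)^{p'\mu}.
\end{aligned}
\end{equation}

\begin{theorem}\label{thm:loglog}
Let $1<p<\infty$, $\delta_1,\delta_2>0$ and $\mu\ge0$, and let $A,B$ be given by \eqref{loglog}. Put
\[
\mu_*=\begin{cases}1/p',&\delta_1<1,\\ 1,&\delta_1=1,\\ 1/p,&\delta_1>1.\end{cases}
\]
The pair $(A,B)$ is sufficient if $\delta_1\delta_2>1$, or if $\delta_1\delta_2=1$ and $\mu>\mu_*$. In all other cases it fails.
\end{theorem}

Theorem~\ref{thm:log} is the case $\mu=0$. Our last theorem needs no regularity of the Young functions.

\begin{theorem}\label{thm:general}
Let $1<p<\infty$ and let $A,B$ be any Young functions. The pair $(A,B)$ is sufficient if
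\begin{equation}\label{intmax}
\int_1^\infty\max\Big(\frac{A^{-1}(t)}{t^{1/p}},\frac{B^{-1}(t)}{t^{1/p'}}\Big)\frac{dt}t<\infty,
\end{equation}
and it fails if
\begin{equation}\label{intmin}
\int_1^\infty\min\Big(\frac{A^{-1}(t)}{t^{1/p}},\frac{B^{-1}(t)}{t^{1/p'}}\Big)\frac{dt}t=\infty.
\end{equation}
In particular, for $p=2$ the pair $(A,A)$ is sufficient if $\int_1^\infty A(t)^{-1/2}\,dt<\infty$, and it fails otherwise.
\end{theorem}

\begin{remark}
For two unrelated Young functions it can happen that neither \eqref{intmax} nor \eqref{intmin} holds. We do not have a single criterion that covers all such pairs.
\end{remark}

The strong-type estimates rest on the main idea of \cite{CRV}. There the cubes are sorted by the size of the unbumped $A_p$ product. Interpolation between the bumped and unbumped norms then turns the smallness of that product into a summable factor. In \cite{CRV} this is done inside a testing condition, for one weight at a time. We first bound $k$ on each cube by a sum of products, and then apply the idea to both factors at once. Off the critical curve this gives geometric decay. On the curve the resulting series may diverge, and we recover the sharp exponent from a version of Hopf's maximal ergodic lemma \cite{Ho}.

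The counterexamples use the known relation between commutators and block matrix weights \cite{GPTV,IPT}. We take the symbol of the commutator to be monotone. The commutator with the Hilbert transform is then a positive operator, which can be computed on a Cantor set.

In Section~\ref{sec:prelim} we reduce the positive results to two estimates for sparse forms, Theorems~\ref{thm:dyadic} and~\ref{thm:dyadic-weak}. Section~\ref{sec:strong} proves the first of these, apart from the critical case, and Section~\ref{sec:weak} proves the second. The critical case is treated in Section~\ref{sec:critical}. Section~\ref{sec:counter} contains all the counterexamples.

\section{Preliminary Results}\label{sec:prelim}

We write $\langle f\rangle_Q=|Q|^{-1}\int_Qf$. Implicit constants may depend on $p,n,d,T$ and the Young functions. We use two known theorems. The first is due to P\'erez \cite{Pe}; see also \cite[Chapter~5]{CMP}.

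\begin{theorem}\label{thm:perez}
If $\Phi\in B_p$, then $M_\Phi f(x)=\sup_{Q\ni x}\|f\|_{\Phi,Q}$ is bounded on $L^p$.
\end{theorem}

The second is the convex body domination theorem of \cite{NPTV}. Put $\langle\!\langle h\rangle\!\rangle_Q=\{\langle\phi h\rangle_Q:\phi\text{ scalar},\ |\phi|\le1\}$.

\begin{theorem}\label{thm:convex}
Let $h:\R^n\to\R^d$ be bounded with compact support. There is a family $\mathcal G$ of cubes, which have pairwise disjoint subsets of measure at least $c_n|Q|$, such that
\[
Th(x)\in C\sum_{Q\in\mathcal G}\langle\!\langle h\rangle\!\rangle_Q\,\chi_Q(x)\qquad\text{for a.e. }x.
\]
Here $C$ depends only on $T$, $n$ and $d$.
\end{theorem}

With $f=|V^{1/p}h|$ it follows that
\begin{equation}\label{pointwise}
|U(x)^{1/p}Th(x)|\lesssim\sum_{Q\in\mathcal G}\langle k(x,\cdot)f\rangle_Q\,\chi_Q(x).
\end{equation}

\begin{definition}
Let $\cS$ be a finite family of cubes in a dyadic lattice. For $Q\in\cS$ let $\ch(Q)$ be the set of maximal members of $\cS$ strictly contained in $Q$. The family is sparse if $\sum_{R\in\ch(Q)}|R|\le|Q|/2$ for all $Q\in\cS$.
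\end{definition}

We use the standard reductions of \cite{LN}. Each cube of $\mathcal G$ lies in a cube of comparable size from one of $3^n$ dyadic lattices. Each resulting family splits into a bounded number of families with the above packing property. By \eqref{pointwise}, duality and monotone convergence, it is therefore enough to estimate
\[
\Lambda(f,g)=\sum_{Q\in\cS}\frac1{|Q|}\int_Q\int_Qk(x,y)f(y)g(x)\,dy\,dx
\]
for sparse families $\cS$ and scalar functions $f,g\ge0$.

For the strong-type inequality we also remove the matrices. The next lemma is a variant of the usual argument with reducing matrices \cite{Go,Vo}, in which two norms are reduced at the same time.

\begin{lemma}\label{lem:rank}
Let $\cK=[U,V]_{A,p'}+[U,V]_{p,B}<\infty$. For each cube $Q$, the restriction of $k$ to $Q\times Q$ is at most $d\cK$ times a sum of $d^2$ products $\varphi(x)\psi(y)$, where $\varphi,\psi\ge0$ and
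\begin{equation}\label{pair}
\|\varphi\|_{A,Q}\|\psi\|_{p',Q}\le1,\qquad\|\varphi\|_{p,Q}\|\psi\|_{B,Q}\le1.
\end{equation}
\end{lemma}

\begin{proof}
For $v\in\R^d$, $\Phi\in\{A,p\}$ and $\Psi\in\{p',B\}$ put
\[
N_\Phi(v)=\|U^{1/p}v\|_{\Phi,Q},\qquad N'_\Psi(v)=\|V^{-1/p}v\|_{\Psi,Q}.
\]
These are finite norms. Indeed $\cK<\infty$, and $k(x,y)$ is at least $\|U(x)^{1/p}\|/\|V(y)^{1/p}\|$ and at least $\|V(y)^{-1/p}\|/\|U(x)^{-1/p}\|$.

By John's theorem each of these norms is within a factor $\sqrt d$ of a Euclidean norm. Any two inner products have a common orthogonal basis. Hence there are bases $(e_i)$ and $(h_j)$, with dual bases $(e_i^*)$ and $(h_j^*)$, such that
\begin{equation}\label{john}
|v\cdot e_i^*|\,N_\Phi(e_i)\le\sqrt d\,N_\Phi(v),\qquad
|v\cdot h_j^*|\,N'_\Psi(h_j)\le\sqrt d\,N'_\Psi(v)
\end{equation}
for both choices of $\Phi$ and both choices of $\Psi$.

For a unit vector $\zeta$ we have $k(x,y)\ge|V(y)^{-1/p}U(x)^{1/p}\zeta|$. Apply the second inequality in \eqref{john} to $v=U(x)^{1/p}\zeta$ and take the supremum over $\zeta$. This gives
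\[
|U(x)^{1/p}h_j^*|\,N'_\Psi(h_j)\le\sqrt d\,\|k(x,\cdot)\|_{\Psi,Q}.
\]
Now take the $\Phi$ norm in $x$ and apply the first inequality to $v=h_j^*$. For $(\Phi,\Psi)=(A,p')$ and for $(\Phi,\Psi)=(p,B)$ we obtain
\[
|e_i^*\cdot h_j^*|\,N_\Phi(e_i)N'_\Psi(h_j)\le d\cK.
\]
Finally,
\[
U(x)^{1/p}V(y)^{-1/p}=\sum_{i,j}(e_i^*\cdot h_j^*)\,\big(U(x)^{1/p}e_i\big)\big(V(y)^{-1/p}h_j\big)^{t}.
\]
So we may take $\varphi=(d\cK)^{-1}|e_i^*\cdot h_j^*|\,|U^{1/p}e_i|$ and $\psi=|V^{-1/p}h_j|$.
\end{proof}

The positive parts of Theorems~\ref{thm:log}--\ref{thm:general} now follow from the next two results.

\begin{theorem}\label{thm:dyadic}
Suppose that \eqref{intmax} holds, or that $A,B$ have the form \eqref{loglog} with either $\delta_1\delta_2>1$, or $\delta_1\delta_2=1$ and $\mu>\mu_*$. Let $\cS$ be sparse, and for each $Q\in\cS$ let $\varphi_Q,\psi_Q\ge0$ satisfy \eqref{pair}. Then for $f,g\ge0$,
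\[
\Sigma:=\sum_{Q\in\cS}\frac1{|Q|}\int_Q\varphi_Qg\,dx\int_Q\psi_Qf\,dy\lesssim\|f\|_p\|g\|_{p'}.
\]
\end{theorem}

\begin{theorem}\label{thm:dyadic-weak}
Suppose that \eqref{intA} holds and that $\cS$ is sparse. Then for $f\ge0$ and every set $E$ of finite measure,
\[
\Lambda(f,\chi_E)\lesssim[U,V]_{A,p'}\|f\|_p|E|^{1/p'}.
\]
\end{theorem}

The functions $\varphi_Q$ and $\psi_Q$ change from cube to cube. For this reason the testing conditions for positive operators with two fixed weights do not apply to $\Sigma$.

\section{Proof of Theorem~\ref{thm:dyadic}}\label{sec:strong}

We normalize $\|f\|_p=\|g\|_{p'}=1$. For $Q\in\cS$ let $\ch^j(Q)$ be the $j$-th generation of $\cS$ below $Q$, with $\ch^0(Q)=\{Q\}$. Put
\[
E(Q)=Q\setminus\bigcup_{R\in\ch(Q)}R,\qquad E_j(Q)=\bigcup_{R\in\ch^j(Q)}E(R).
\]
The sets $E(Q)$ are pairwise disjoint and $|E(Q)|\ge|Q|/2$. The sets $E_j(Q)$, $j\ge0$, partition $Q$, and $|E_j(Q)|\le2^{-j}|Q|$.

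Assume first that \eqref{intmax} holds. In this case interpolation leads back to a joint bump. Define $A_0$ and $B_0$ by
\[
A_0^{-1}(t)=A^{-1}(t)^{1/p'}(t^{1/p})^{1/p},\qquad
B_0^{-1}(t)=B^{-1}(t)^{1/p}(t^{1/p'})^{1/p'}.
\]
The right-hand sides are geometric means of concave functions, so $A_0$ and $B_0$ are Young functions. For $x,y\ge0$ we have $A_0(x^{1/p'}y^{1/p})\le\max(A(x),y^p)$. Therefore
\[
\|\varphi\|_{A_0,Q}\le2\|\varphi\|_{A,Q}^{1/p'}\|\varphi\|_{p,Q}^{1/p},
\qquad\text{and likewise}\qquad
\|\psi\|_{B_0,Q}\le2\|\psi\|_{B,Q}^{1/p}\|\psi\|_{p',Q}^{1/p'}.
\]
By \eqref{pair}, $\|\varphi_Q\|_{A_0,Q}\|\psi_Q\|_{B_0,Q}\le4$. Moreover,
\[
\int_1^\infty\frac{dt}{\bar A_0^{-1}(t)^{p'}}\le\int_1^\infty\Big(\frac{A_0^{-1}(t)}t\Big)^{p'}dt
=\int_1^\infty\frac{A^{-1}(t)}{t^{1/p}}\frac{dt}t<\infty.
\]
By Fubini's theorem this says that $\bar A_0\in B_{p'}$. In the same way $\bar B_0\in B_p$. As in \cite{Le}, H\"older's inequality and Theorem~\ref{thm:perez} now give
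\[
\Sigma\lesssim\sum_{Q\in\cS}|E(Q)|\,\|g\|_{\bar A_0,Q}\|f\|_{\bar B_0,Q}
\le\int M_{\bar A_0}g\,M_{\bar B_0}f\,dx\lesssim1.
\]

\smallskip

From now on $A$ and $B$ have the form \eqref{loglog}. Put
\begin{equation}\label{rs}
r=\frac{p-1+\delta_1}p,\qquad s=\frac{p'-1+\delta_2}{p'},\qquad\theta=\frac1{rp'}+\frac1{sp}.
\end{equation}
Then $rp'=1+\delta_1/(p-1)>1$ and $sp=1+\delta_2/(p'-1)>1$. Since $(p-1)(p'-1)=1$,
\begin{equation}\label{theta}
1-\theta=\frac{\delta_1\delta_2-1}{rp'\,sp}.
\end{equation}
Let
\[
\alpha(j)=(1+j)^r\log(e+j)^\mu,\qquad\beta(j)=(1+j)^s\log(e+j)^\mu.
\]
For a function $G\ge0$ on $\cS$ define
\[
\|G\|_1=\sum_{Q\in\cS}G(Q),\qquad DG(Q)=\sum_{R\in\ch(Q)}G(R).
\]
Clearly $\|DG\|_1\le\|G\|_1$. We apply this to
\[
G(Q)=\int_{E(Q)}g^{p'},\qquad F(Q)=\int_{E(Q)}f^p.
\]
Then $\|G\|_1,\|F\|_1\le1$, and $D^jG(Q)=\int_{E_j(Q)}g^{p'}$.

The following lemma is our form of the interpolation step in \cite{CRV}.

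\begin{lemma}\label{lem:interp}
If $Q\in\cS$, $\varphi\ge0$ and $\|\varphi\|_{A,Q}\le\lambda\|\varphi\|_{p,Q}$, then
\[
\int_Q\varphi g\lesssim|Q|^{1/p}\|\varphi\|_{p,Q}
\bigg(\sum_{j\ge0}\min\Big(1,\frac\lambda{\alpha(j)}\Big)^{p'}D^jG(Q)\bigg)^{1/p'}.
\]
The analogous estimate holds with $A,p,\alpha,g,G$ replaced by $B,p',\beta,f,F$.
\end{lemma}

\begin{proof}
We may assume that $\|\varphi\|_{A,Q}=1$. Where $\varphi>2^{j/(2p)}$ we have $\alpha(j)^p\varphi^p\lesssim A(\varphi)$. Hence
\[
\sum_j\alpha(j)^p\int_{E_j(Q)}\varphi^p\lesssim\int_QA(\varphi)+\sum_j\alpha(j)^p2^{j/2}2^{-j}|Q|\lesssim|Q|.
\]
Since $1/\lambda\le\|\varphi\|_{p,Q}$, it follows that
\[
\sum_j\max\Big(1,\frac{\alpha(j)}\lambda\Big)^p\int_{E_j(Q)}\varphi^p\lesssim|Q|\,\|\varphi\|_{p,Q}^p.
\]
Apply H\"older's inequality on each $E_j(Q)$, and then to the sum over $j$.
\end{proof}

We now sort the cubes by the unbumped product. Since $A(t)\ge t^p$, this product is at most $1$. Cubes for which it vanishes contribute nothing. For $m\ge1$ let
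\[
\cS_m=\big\{Q\in\cS:2^{-m}<\|\varphi_Q\|_{p,Q}\|\psi_Q\|_{p',Q}\le2^{1-m}\big\}.
\]
If $Q\in\cS_m$, then \eqref{pair} shows that Lemma~\ref{lem:interp} applies to both $\varphi_Q$ and $\psi_Q$ with $\lambda=2^m$.

Put
\[
J_m=(2^mm^{-\mu})^{1/r},\qquad K_m=(2^mm^{-\mu})^{1/s}.
\]
Then $J_m\gtrsim1$ and $\log(e+J_m)\approx m$. So $\alpha(j)\gtrsim2^m(j/J_m)^r$ for $j\ge J_m$, and consequently
\[
\min(1,2^m/\alpha(j))\lesssim(1+j/J_m)^{-r}\qquad\text{for all }j\ge0.
\]
The same holds for $\beta$, $K_m$ and $s$. Define
\[
G_m=\sum_{j\ge0}\Big(1+\frac j{J_m}\Big)^{-rp'}D^jG,\qquad
F_m=\sum_{j\ge0}\Big(1+\frac j{K_m}\Big)^{-sp}D^jF.
\]
We have shown that
\begin{equation}\label{sliced}
\Sigma\lesssim\sum_{m\ge1}\sum_{Q\in\cS_m}2^{-m}G_m(Q)^{1/p'}F_m(Q)^{1/p}.
\end{equation}
Because $rp'>1$ and $sp>1$, we have $\|G_m\|_1\lesssim J_m$ and $\|F_m\|_1\lesssim K_m$. By H\"older's inequality, the inner sum in \eqref{sliced} is at most a constant times
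\begin{equation}\label{cm}
c_m:=2^{-m}J_m^{1/p'}K_m^{1/p}=2^{-(1-\theta)m}m^{-\mu\theta}.
\end{equation}
By \eqref{theta}, $\sum_mc_m<\infty$ if $\delta_1\delta_2>1$, and also if $\delta_1\delta_2=1$ and $\mu>1$. This proves the theorem except when $\delta_1\delta_2=1$ and $\delta_1\ne1$. We finish that case in Section~\ref{sec:critical}.

\section{Proof of Theorem~\ref{thm:dyadic-weak}}\label{sec:weak}

Here we sort the cubes by the density of $E$, as in \cite{DLR}. For $j\ge0$ let $\cS^j$ consist of the cubes $Q\in\cS$ with $2^{-j-1}<|E\cap Q|/|Q|\le2^{-j}$. Jensen's inequality on $E\cap Q$ shows that, for $\phi\ge0$ and $Q\in\cS^j$,
\[
\int_{E\cap Q}\phi\le|E\cap Q|\,A^{-1}\Big(\frac{|Q|}{|E\cap Q|}\Big)\|\phi\|_{A,Q}
\le2^{-j}A^{-1}(2^{j+1})\,|Q|\,\|\phi\|_{A,Q}.
\]
Take $\phi(x)=\|k(x,\cdot)\|_{p',Q}$ and use H\"older's inequality in $y$. We get
\[
\Lambda(f,\chi_E)\le[U,V]_{A,p'}\sum_{j\ge0}2^{-j}A^{-1}(2^{j+1})\sum_{Q\in\cS^j}|Q|\,\|f\|_{p,Q}.
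\]
For any $R\in\cS$, H\"older's inequality in each generation gives
\[
\sum_{i\ge0}\sum_{Q\in\ch^i(R)}|Q|\,\|f\|_{p,Q}\le\sum_{i\ge0}(2^{-i}|R|)^{1/p'}\|f\chi_R\|_p\lesssim|R|^{1/p'}\|f\chi_R\|_p.
\]
The maximal cubes $R$ of $\cS^j$ are disjoint and have total measure at most $2^{j+1}|E|$. Summing over them, we obtain
\[
\Lambda(f,\chi_E)\lesssim[U,V]_{A,p'}\|f\|_p|E|^{1/p'}\sum_{j\ge0}2^{-j/p}A^{-1}(2^{j+1}).
\]
The series converges by \eqref{intA}, and the theorem follows.

\section{Proof of Theorem~\ref{thm:dyadic} in the critical case}\label{sec:critical}

Let $\delta_1\delta_2=1$ and $\delta_1\ne1$. The right-hand side of \eqref{sliced} is symmetric under the exchange of $(G,p',r)$ with $(F,p,s)$. So we may assume that $\delta_1<1$ and $\mu>1/p'$. Then $r<1<s$ and $c_m=m^{-\mu}$.

The series $\sum c_m$ may now diverge. However, $G_m$ averages over many more generations than $F_m$ does, and this lets us treat many values of $m$ together. The tool is the following version of Hopf's lemma \cite{Ho}, combined with Kolmogorov's inequality.

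\begin{lemma}\label{lem:hopf}
Let $L\ge0$ be an integer. Let $F,\Gamma\ge0$ be functions on $\cS$ with $D^j\Gamma\le C_0\Gamma$ for $0\le j\le L$. Put
\[
F^*=\max_{0\le N\le L}\frac1{N+1}\sum_{j=0}^ND^jF.
\]
Then
\[
\sum_{Q\in\cS}\Gamma(Q)^{1/p'}F^*(Q)^{1/p}\le p'\,\|\Gamma\|_1^{1/p'}\big(C_0\|F\|_1\big)^{1/p}.
\]
\end{lemma}

\begin{proof}
Fix $t>0$ and call $Q$ bad if $F^*(Q)>t\Gamma(Q)$. For a bad cube choose $N\le L$ attaining the maximum, and put $\mathcal B(Q)=\bigcup_{j\le N}\ch^j(Q)$. Then
\[
\sum_{R\in\mathcal B(Q)}\Gamma(R)\le C_0(N+1)\Gamma(Q)\le\frac{C_0}t\sum_{R\in\mathcal B(Q)}F(R).
\]
Go through the bad cubes in order of decreasing size. Select a cube if it does not belong to the block $\mathcal B$ of a cube selected earlier. The selected blocks contain all the bad cubes.

They are also disjoint. Suppose that $Q'$ is selected after $Q$ and that $R\in\mathcal B(Q)\cap\mathcal B(Q')$. Then $R\subset Q'\subset Q$, so $Q'\in\mathcal B(Q)$, which is a contradiction. Therefore
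\[
\sum_{Q\text{ bad}}\Gamma(Q)\le\min\big(\|\Gamma\|_1,\,C_0\|F\|_1/t\big).
\]
Multiply by $\frac1pt^{1/p-1}$ and integrate over $t>0$.
\end{proof}

Fix $\kappa$ with $1<\kappa<s$. For $i\ge0$ let
\[
\cM_i=\{m\in\mathbb N:\kappa^i\le m<\kappa^{i+1}\},\qquad L_i=\lfloor2^{\kappa^i}\rfloor.
\]
Since $r<1$ and $\kappa<s$, for $m\in\cM_i$ we have
\begin{equation}\label{window}
J_m\gtrsim2^m\ge L_i,\qquad K_m/L_i\lesssim2^{-\epsilon m},\qquad\epsilon=\frac1\kappa-\frac1s>0.
\end{equation}
For such $m$ write $F_m=F_m'+F_m''$, where $F_m'$ contains the terms with $j\le L_i$.

The tails are small. By \eqref{window},
\[
\|F_m''\|_1\le\sum_{j>L_i}(j/K_m)^{-sp}\lesssim K_m2^{-\epsilon(sp-1)m}.
\]
By H\"older's inequality, their contribution to \eqref{sliced} is at most a constant times $\sum_mc_m2^{-\epsilon(sp-1)m/p}$, which is finite.

To treat the main terms, fix $i$ and define $F^*$ with $L=L_i$. The coefficients of $F_m'$ decrease in $j$ and their sum is $O(K_m)$. Summation by parts gives $F_m'\lesssim K_mF^*$ for $m\in\cM_i$. Put
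\[
\Gamma=\sum_{m\in\cM_i}2^{-mp'}K_m^{p'/p}G_m.
\]
By \eqref{cm},
\[
\|\Gamma\|_1\lesssim\sum_{m\in\cM_i}c_m^{p'}\lesssim\kappa^{i(1-\mu p')}.
\]
Since $1+(j+l)/J_m\le(1+j/J_m)(1+l/J_m)$, we have $D^lG_m\le(1+l/J_m)^{rp'}G_m$. By \eqref{window}, $D^l\Gamma\le C_0\Gamma$ for $l\le L_i$, with $C_0$ independent of $i$.

The families $\cS_m$ are disjoint, so Lemma~\ref{lem:hopf} yields
\[
\sum_{m\in\cM_i}\sum_{Q\in\cS_m}2^{-m}G_m(Q)^{1/p'}F_m'(Q)^{1/p}
\lesssim\sum_{Q\in\cS}\Gamma(Q)^{1/p'}F^*(Q)^{1/p}\lesssim\kappa^{i(1/p'-\mu)}.
\]
This is summable in $i$ because $\mu>1/p'$. The proof of Theorem~\ref{thm:dyadic} is complete.

\section{Counterexamples to the separated bump conjecture for matrix weights}\label{sec:counter}

We first reduce the negative results to a question about positive scalar operators.

\begin{definition}
A triple $(w,z,b)$ consists of bounded functions $w,z\ge0$ with disjoint supports in $[0,1]$, and a bounded nondecreasing function $b$ on $\R$. Its operator is
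\[
Pf(x)=w(x)\int\frac{b(x)-b(y)}{x-y}\,z(y)f(y)\,dy.
\]
For an interval $Q$ let $\Omega_Q$ be the supremum of $|b(x)-b(y)|$ over $x\in Q\cap\supp w$ and $y\in Q\cap\supp z$, with $\Omega_Q=0$ if there are no such points. Put
\[
[w,z,b]_{\Phi,\Psi}=\sup_Q\Omega_Q\|w\|_{\Phi,Q}\|z\|_{\Psi,Q}.
\]
\end{definition}

The kernel of $P$ is bounded and nonnegative. The adjoint of $P$ is the operator of the triple $(z,w,b)$, and $[w,z,b]_{\Phi,\Psi}=[z,w,b]_{\Psi,\Phi}$.

\begin{lemma}\label{lem:transfer}
Let $\mathcal P$ be a finite set of pairs of Young functions. Let $(w_i,z_i,b_i)$, $i\ge1$, be triples with $\sup_i[w_i,z_i,b_i]_{\Phi,\Psi}<\infty$ for all $(\Phi,\Psi)\in\mathcal P$. For every $n\ge1$ and $d\ge2$ there are weights with $[U,V]_{\Phi,\Psi}<\infty$ for all $(\Phi,\Psi)\in\mathcal P$ and with the following property. If \eqref{strong} holds for $R_1$, then the operators $P_i$ are uniformly bounded on $L^p$. If \eqref{weak} holds for $R_1$, then they are uniformly bounded from $L^p$ to $L^{p,\infty}$.
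\end{lemma}

\begin{proof}
Let $n=1$. Define vector functions in $\R^d$ by
\[
\xi_i=w_i\,(b_i,-1,0,\dots,0),\qquad\eta_i=z_i\,(1,b_i,0,\dots,0),
\]
so that $\xi_i(x)\cdot\eta_i(y)=w_i(x)z_i(y)(b_i(x)-b_i(y))$. Choose a nondecreasing sequence $C_i\ge1$ with $|\xi_i|,|\eta_i|\le C_i$. Choose $\ell_i\ge1$ so large that $C_i\|\chi_E\|_{\Phi,Q}\le1$ whenever $|E|\le i$, $|Q|\ge\ell_i$, and $\Phi$ is one of the Young functions occurring in $\mathcal P$.

Let $t_1=0$ and $t_i=t_{i-1}+1+\ell_i$, and call $[t_i,t_i+1]$ the $i$-th block. Let $\varepsilon=1/C_1$ on $(-\infty,1]$, and $\varepsilon=1/C_i$ on $(t_{i-1}+1,t_i+1]$ for $i\ge2$. Put
\begin{gather*}
\xi=\sum_i\xi_i(\cdot-t_i),\qquad\eta=\sum_i\eta_i(\cdot-t_i),\\
U=(\xi\xi^t+\varepsilon^2I)^{p/2},\qquad V=(\eta\eta^t+\varepsilon^2I)^{-p/2}.
\end{gather*}
These matrices are positive definite, and they and their inverses are locally bounded. Since $k(x,y)^2\le\operatorname{tr}(U(x)^{2/p}V(y)^{-2/p})$ and $\varepsilon\le1$,
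\begin{equation}\label{kbound}
k(x,y)\le|\xi(x)\cdot\eta(y)|+|\xi(x)|\varepsilon(y)+\varepsilon(x)|\eta(y)|+\sqrt d.
\end{equation}

Let $Q$ be an interval. If it meets no block, then $k\le\sqrt d$ on $Q\times Q$. Otherwise let $i$ be the last block it meets. If $|Q|\ge\ell_i$, then all the relevant Orlicz norms of $\xi$ and $\eta$ on $Q$ are at most $1$. So each term of \eqref{kbound} has bounded mixed norm. If $|Q|<\ell_i$, then $Q$ meets only the $i$-th block, and $\varepsilon\le1/C_i$ on $Q$. The first term of \eqref{kbound} then has mixed norm at most $[w_i,z_i,b_i]_{\Phi,\Psi}$, and the other terms add up to at most $2+\sqrt d$. Hence $[U,V]_{\Phi,\Psi}<\infty$.

From the definitions, $|U^{1/p}v|\ge|\xi\cdot v|$ for all $v$, and $|V^{1/p}\eta|\le1$. Let $f\ge0$ be bounded and supported in $[0,1]$, and put $h=(\eta_if)(\cdot-t_i)$. Then $\|h\|_{L^p(V)}\le\|f\|_p$. The supports of $w_i$ and $z_i$ are disjoint, so the kernel representation of the Hilbert transform $H$ gives
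\[
|U^{1/p}Hh|(x+t_i)\ge\pi^{-1}P_if(x).
\]
This proves the lemma for $n=1$.

For $n\ge2$ use the weights $U(x_1)$ and $V(x_1)$, which have the same bump constants. Test $R_1$ on $h(y_1)\chi_{[-1,2]^{n-1}}(y')$. For $x'\in[0,1]^{n-1}$ and $0<|x_1-y_1|\le1$, integration over $|y'-x'|\le|x_1-y_1|$ shows that
\[
\int_{[-1,2]^{n-1}}\frac{|x_1-y_1|}{|x-y|^{n+1}}\,dy'\ge\frac{c_n}{|x_1-y_1|}.
\]
Since $(b_i(x_1)-b_i(y_1))(x_1-y_1)\ge0$, the same lower bound by $P_if$ holds for $x'\in[0,1]^{n-1}$, with a different constant.
\end{proof}

We now construct the triples. Given Young functions $A,B$ and $0<\rho\le1/4$, put
\[
\alpha_j=\frac{\rho^{-(j+1)/p}}{A^{-1}(\rho^{-j-1})},\qquad
\beta_j=\frac{\rho^{-(j+1)/p'}}{B^{-1}(\rho^{-j-1})},\qquad j\ge0.
\]

\begin{lemma}\label{lem:cantor}
Let $\gamma_j>0$ and $\nu_j\ge0$, $j\ge0$, and suppose that
\begin{equation}\label{gamma}
4\rho\,\gamma_{j-1}\le\gamma_j,\qquad j\ge1.
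\end{equation}
For each $N\ge0$ there is a triple such that
\begin{align}
[w,z,b]_{A,p'}&\le64\sup_j\gamma_j\alpha_j\sum_{i\le j}\nu_i,\label{cA}\\
[w,z,b]_{p,B}&\le64\sup_j\gamma_j\sum_{i\le j}\nu_i\beta_{j-i},\label{cB}\\
\|P\|_{L^p\to L^{p,\infty}}&\ge\frac12\Theta_N,\qquad
\Theta_N:=\bigg(\sum_{i=0}^N\Big(\nu_i\sum_{j=i}^N\gamma_j\Big)^{p'}\bigg)^{1/p'}.\label{cP}
\end{align}
\end{lemma}

\begin{proof}
For a closed interval $I$ let $I_-$ and $I_+$ be the closed subintervals of length $\rho|I|/2$ at its two ends. Let $I_0$ be the concentric closed subinterval of length $\rho|I|$. These three intervals are separated by two gaps, each of length at least $|I|/4$.

Let $\cI_N=\{[0,1]\}$, and $\cI_{j-1}=\{I_\pm:I\in\cI_j\}$ for $j=N,\dots,0$. Thus $\cI_j$ consists of $2^{N-j}$ intervals of length $(\rho/2)^{N-j}$. Put
\[
X=\bigcup_{I\in\cI_{-1}}I,\qquad Y_i=\bigcup_{I\in\cI_i}I_0,\qquad Y=\bigcup_{i=0}^NY_i.
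\]
Then $|X|=\rho^{N+1}$ and $|Y_i|=\rho^{N-i+1}$. Define
\[
w=|X|^{-1/p}\chi_X,\qquad z=\sum_{i=0}^N\nu_i|Y_i|^{-1/p'}\chi_{Y_i}.
\]
Let $b$ be a step function with the following jumps and no others. For each $I\in\cI_j$, $0\le j\le N$, it jumps up by $\rho^{N-j}\gamma_j$ at the midpoint of each of the two gaps of $I$.

Let $I\in\cI_j$ with $j\ge0$. By \eqref{gamma}, the oscillation of $b$ on $I$ is
\begin{equation}\label{osc}
2\rho^{N-j}\sum_{i\le j}(2\rho)^{j-i}\gamma_i\le4\rho^{N-j}\gamma_j.
\end{equation}
The set $X$ has density $\rho^{j+1}$ in $I$. The set $Y_i$ has density $\rho^{j-i+1}$ in $I$ if $i\le j$, and it misses $I$ if $i>j$. A characteristic function of density $\delta$ has $\Phi$ norm $1/\Phi^{-1}(1/\delta)$. With the triangle inequality this gives
\begin{equation}\label{norms}
\begin{aligned}
\|w\|_{p,I}&=\rho^{-(N-j)/p},&\quad\|z\|_{p',I}&\le\rho^{-(N-j)/p'}\sum_{i\le j}\nu_i,\\
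\|w\|_{A,I}&=\rho^{-(N-j)/p}\alpha_j,&\quad\|z\|_{B,I}&\le\rho^{-(N-j)/p'}\sum_{i\le j}\nu_i\beta_{j-i}.
\end{aligned}
\end{equation}

Now let $Q$ be any interval that meets both $X$ and $Y$; for all other intervals $\Omega_Q=0$. Let $I\in\cI_j$ be the smallest interval of the construction that contains $Q\cap(X\cup Y)$. Since $Q$ meets $Y$, we have $j\ge0$. By minimality, and because $I_0$ misses $X$, the interval $Q$ meets at least two of $I_-,I_0,I_+$. Hence $|Q|\ge|I|/4$. By convexity, each Orlicz norm of $w$ or $z$ on $Q$ is at most $4$ times the same norm on $I$. Also $\Omega_Q$ is bounded by \eqref{osc}. So \eqref{cA} and \eqref{cB} follow from \eqref{norms}.

For \eqref{cP} take
\[
f=\sum_{i=0}^N\phi_i|Y_i|^{-1/p}\chi_{Y_i},\qquad\phi_i\ge0,\qquad\sum_i\phi_i^p=1.
\]
Then $\|f\|_p=1$ and $\int_{Y_i}zf=\nu_i\phi_i$. Fix $x\in X$ and let $I^j$ be the interval of $\cI_j$ that contains $x$. If $y\in Y\cap(I^j\setminus I^{j-1})$, then a gap of $I^j$ lies between $x$ and $y$. Therefore
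\[
\frac{b(x)-b(y)}{x-y}\ge\frac{\rho^{N-j}\gamma_j}{|I^j|}=2^{N-j}\gamma_j.
\]
By the symmetry of the construction,
\[
\int_{I^j\setminus I^{j-1}}zf\ge\frac12\int_{I^j}zf=\frac12\,2^{-(N-j)}\sum_{i\le j}\nu_i\phi_i.
\]
Summing over $0\le j\le N$, we get
\[
Pf(x)\ge\frac12|X|^{-1/p}\sum_{i=0}^N\phi_i\,\nu_i\sum_{j=i}^N\gamma_j.
\]
For the optimal choice of $(\phi_i)$ the sum equals $\Theta_N$. This holds for every $x\in X$, which proves \eqref{cP}.
\end{proof}

It remains to choose the parameters. In each case we make the required suprema in \eqref{cA} and \eqref{cB} finite while $\Theta_N\to\infty$. Lemma~\ref{lem:transfer} then produces the weights.

\begin{proof}[Proof of the negative parts of Theorems~\ref{thm:weak} and~\ref{thm:general}]
Take $\rho=4^{-\max(p,p')}$, $\nu_0=1$, and $\nu_i=0$ for $i>0$. Then $\Theta_N=\sum_{j\le N}\gamma_j$. Since $A^{-1}$ and $B^{-1}$ are increasing,
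\[
\alpha_j\le\rho^{-1/p}\alpha_{j-1},\qquad\beta_j\le\rho^{-1/p'}\beta_{j-1}.
\]
Hence \eqref{gamma} holds for $\gamma_j=1/\alpha_j$, and also for $\gamma_j=1/\max(\alpha_j,\beta_j)$. For $\rho^{-j}\le t\le\rho^{-j-1}$ we have
\[
A^{-1}(t)\,t^{-1/p}\lesssim1/\alpha_j,\qquad B^{-1}(t)\,t^{-1/p'}\lesssim1/\beta_j.
\]

With the first choice of $\gamma_j$, the supremum in \eqref{cA} is finite, and $\Theta_N\to\infty$ if the integral in \eqref{intA} diverges. With the second choice both suprema are finite, and $\Theta_N\to\infty$ if \eqref{intmin} holds.

The last assertion of Theorem~\ref{thm:general} follows from Fubini's theorem, which shows that $\int_1^\infty A^{-1}(t)t^{-3/2}\,dt$ and $\int_1^\infty A(t)^{-1/2}\,dt$ converge together.
\end{proof}

\begin{proof}[Proof of the negative parts of Theorems~\ref{thm:log} and~\ref{thm:loglog}]
We use the notation \eqref{rs}. By \eqref{theta}, we are assuming that $\theta>1$, or that $\theta=1$ and $\mu\le\mu_*$. For $t\ge1$,
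\[
A^{-1}(t)\approx t^{1/p}\log(e+t)^{-r}\big(\log\log(e^e+t)\big)^{-\mu},
\]
and similarly for $B$. So for fixed $\rho$ we have $\alpha_j\approx\alpha(j)$ and $\beta_j\approx\beta(j)$.

Suppose first that $r=s$. Then $\theta=1/r$. So either $r<1$, or else $r=1$, $\delta_1=1$ and $\mu\le1$. In both cases \eqref{intmin} holds, and the pair fails by Theorem~\ref{thm:general}.

Suppose next that $r<s$. If $\theta=1$, this means that $\delta_1<1$, so $\mu_*=1/p'$. Let $\tau=s/(s-r)>1$, and note that $(\tau-1)s=\tau r$. For $q\ge0$ put
\[
i_q=\lfloor q^\tau\rfloor,\qquad\omega_q=(1+q)^{\tau r}\log(e+q)^\mu.
\]
The integers $i_q$ are strictly increasing, and $i_{q+1}-i_q\approx(1+q)^{\tau-1}$. Let $\nu_{i_q}=2^q$, and let all other $\nu_i$ be $0$. Let
\[
\gamma_j=2^{-q}/\omega_q\qquad\text{for }i_q\le j<i_{q+1}.
\]
Then $\gamma_{j-1}\le2^{1+\tau r+\mu}\gamma_j$, so \eqref{gamma} holds with $\rho=2^{-3-\tau r-\mu}$.

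Let $i_q\le j<i_{q+1}$. Then $\alpha_j\lesssim\omega_q$ and $\sum_{i\le j}\nu_i\le2^{q+1}$. So the supremum in \eqref{cA} is finite. For $l\le q$ we have $1+j-i_l\lesssim(1+q-l)(1+q)^{\tau-1}$, and hence $\beta_{j-i_l}\lesssim(1+q-l)^s\omega_q$. Thus
\[
\gamma_j\sum_{i\le j}\nu_i\beta_{j-i}\lesssim\sum_{l\le q}2^{l-q}(1+q-l)^s\lesssim1,
\]
and the supremum in \eqref{cB} is finite too.

On the other hand,
\[
\lim_{N\to\infty}\Theta_N^{p'}\ge\sum_{q\ge0}\Big(\frac{i_{q+1}-i_q}{\omega_q}\Big)^{p'}
\approx\sum_{q\ge0}\frac{(1+q)^{p'(\tau-1-\tau r)}}{\log(e+q)^{\mu p'}}.
\]
A direct computation gives
\[
p'(\tau-1-\tau r)=-1+p'r\tau(\theta-1).
\]
The series therefore diverges if $\theta>1$, and also if $\theta=1$ and $\mu\le1/p'$. So the pair fails.

Finally, suppose that $r>s$. Apply the preceding construction with $(p',B,A)$ in place of $(p,A,B)$. This exchanges $r$ and $s$ and leaves $\theta$ and $\mu$ unchanged. The threshold becomes $1/p$, which equals $\mu_*$ when $\theta=1$. We obtain triples for which $[w,z,b]_{B,p}$ and $[w,z,b]_{p',A}$ are bounded and the norms of $P$ on $L^{p'}$ tend to infinity. The adjoint triples $(z,w,b)$ have bounded $(p,B)$ and $(A,p')$ constants, and their operator norms on $L^p$ tend to infinity. Lemma~\ref{lem:transfer} completes the proof.
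\end{proof}

\begin{thebibliography}{99}

\bibitem{CIM} {\sc D. Cruz-Uribe, J. Isralowitz, K. Moen}, {\em Two weight bump conditions for matrix weights}, Integral Equations Operator Theory {\bf 90} (2018), Paper No.~36.

\bibitem{CIMPR} {\sc D. Cruz-Uribe, J. Isralowitz, K. Moen, S. Pott, I. P. Rivera-R\'{\i}os}, {\em Weak endpoint bounds for matrix weights}, Rev. Mat. Iberoam. {\bf 37} (2021), 1513--1538.

\bibitem{CMP} {\sc D. Cruz-Uribe, J. M. Martell, C. P\'erez}, {\em Weights, Extrapolation and the Theory of Rubio de Francia}, Birkh\"auser, Basel, 2011.

\bibitem{CRV} {\sc D. Cruz-Uribe, A. Reznikov, A. Volberg}, {\em Logarithmic bump conditions and the two-weight boundedness of Calder\'on--Zygmund operators}, Adv. Math. {\bf 255} (2014), 706--729.

\bibitem{DKPTV} {\sc K. Domelevo, S. Kakaroumpas, S. Petermichl, S. Treil, A. Volberg}, {\em The Poisson matrix $A_2$ characteristic and the $3/2$ blow up of the Hilbert transform}, arXiv:2605.19637.

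\bibitem{DPTV} {\sc K. Domelevo, S. Petermichl, S. Treil, A. Volberg}, {\em The matrix $A_2$ conjecture is false, i.e. $3/2>1$}, arXiv:2402.06961.

\bibitem{DLR} {\sc C. Domingo-Salazar, M. Lacey, G. Rey}, {\em Borderline weak-type estimates for singular integrals and square functions}, Bull. London Math. Soc. {\bf 48} (2016), 63--73.

\bibitem{GPTV} {\sc T. A. Gillespie, S. Pott, S. Treil, A. Volberg}, {\em Logarithmic growth for weighted Hilbert transforms and vector Hankel operators}, J. Operator Theory {\bf 52} (2004), 103--112.

\bibitem{Go} {\sc M. Goldberg}, {\em Matrix $A_p$ weights via maximal functions}, Pacific J. Math. {\bf 211} (2003), 201--220.

\bibitem{Ho} {\sc E. Hopf}, {\em The general temporally discrete Markoff process}, J. Rational Mech. Anal. {\bf 3} (1954), 13--45.

\bibitem{IPT} {\sc J. Isralowitz, S. Pott, S. Treil}, {\em Commutators in the two scalar and matrix weighted setting}, J. London Math. Soc. {\bf 106} (2022), 1--26.

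\bibitem{La} {\sc M. Lacey}, {\em On the separated bumps conjecture for Calder\'on--Zygmund operators}, Hokkaido Math. J. {\bf 45} (2016), 223--242.

\bibitem{Le} {\sc A. K. Lerner}, {\em On an estimate of Calder\'on--Zygmund operators by dyadic positive operators}, J. Anal. Math. {\bf 121} (2013), 141--161.

\bibitem{Le2} {\sc A. K. Lerner}, {\em On separated bump conditions for Calder\'on--Zygmund operators}, arXiv:2008.05866.

\bibitem{LN} {\sc A. K. Lerner, F. Nazarov}, {\em Intuitive dyadic calculus: the basics}, Expo. Math. {\bf 37} (2019), 225--265.

\bibitem{NPTV} {\sc F. Nazarov, S. Petermichl, S. Treil, A. Volberg}, {\em Convex body domination and weighted estimates with matrix weights}, Adv. Math. {\bf 318} (2017), 279--306.

\bibitem{NRTV} {\sc F. Nazarov, A. Reznikov, S. Treil, A. Volberg}, {\em A Bellman function proof of the $L^2$ bump conjecture}, J. Anal. Math. {\bf 121} (2013), 255--277.

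\bibitem{NT} {\sc F. Nazarov, S. Treil}, {\em The hunt for a Bellman function: applications to estimates for singular integral operators and to other classical problems of harmonic analysis}, Algebra i Analiz {\bf 8} (1996), 32--162.

\bibitem{Pe} {\sc C. P\'erez}, {\em On sufficient conditions for the boundedness of the Hardy--Littlewood maximal operator between weighted $L^p$-spaces with different weights}, Proc. London Math. Soc. {\bf 71} (1995), 135--157.

\bibitem{TV97} {\sc S. Treil, A. Volberg}, {\em Wavelets and the angle between past and future}, J. Funct. Anal. {\bf 143} (1997), 269--308.

\bibitem{TV16} {\sc S. Treil, A. Volberg}, {\em Entropy conditions in two weight inequalities for singular integral operators}, Adv. Math. {\bf 301} (2016), 499--548.

\bibitem{Vo} {\sc A. Volberg}, {\em Matrix $A_p$ weights via $S$-functions}, J. Amer. Math. Soc. {\bf 10} (1997), 445--466.

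\bibitem{Zh} {\sc Y. Zhou}, {\em The separated Orlicz bump theorem in $L^2$}, arXiv:2610.35949.

\end{thebibliography}
\end{document}
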